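\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
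\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lHom}{\operatorname{\mathcal Hom}}
\newcommand{\lEnd}{\operatorname{\mathcal End}}

\begin{document}

\title{Moduli spaces on elliptic surfaces up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14J27, 14J60}

\begin{abstract}
We determine exactly when the Fourier-Mukai description of a moduli space of stable sheaves on an elliptic surface by a Hilbert scheme is biregular, and classify the remaining moduli spaces. On a simply connected Weierstrass surface which is not a K3, non-isomorphic moduli spaces have different cohomology rings.
\end{abstract}

\maketitle

\section{Introduction}

On an elliptic surface, moduli spaces of stable sheaves with coprime rank and fibre degree are well understood birationally. Friedman \cite{F} in rank 2, and then Bridgeland \cite{B} and Yoshioka \cite{Y1} in every rank, related them to Hilbert schemes of points. Bridgeland also gave a numerical condition for his birational map to be an isomorphism.

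This map has since been studied by Bernardara and Hein \cite{BH}, on K3 surfaces with a section and nodal fibres, and by Yoshioka \cite{Y2}, who decomposed it into wall-crossings and computed Picard groups and Hodge numbers. Here we classify the moduli spaces themselves, with no restriction on the singular fibres.

\subsection{}
Let $\pi\colon X\to C$ be a relatively minimal projective elliptic surface over $\C$, with fibre class $f$. Let $\mu$ be the largest multiplicity of a fibre. Fix a Chern class $v=(r,\Lambda,k)$ with $r>1$ coprime to $d=\Lambda\cdot f$. For suitable polarizations the stable sheaves of class $v$ are the torsion-free sheaves which are stable on the general fibre. They have a smooth, projective, fine moduli space $\M=\M_X(v)$ of dimension $\dim\Pic^\circ(X)+2t$ \cite[7.1]{B}, where
$$2t=2t(v)=2rk-(r-1)\Lambda^2-(r^2-1)\chi(\OO_X).$$
Assume $t\geq0$, and define $a,b$ by $br-ad=1$ and $0<a<r$. Let $Y=J_X(a,b)$ be the elliptic surface parameterising stable sheaves of rank $a$ and degree $b$ on the fibres, and put
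$$\NN=\Pic^\circ(Y)\times\Hilb^t(Y).$$
Theorem 1.1 of \cite{B} states that $\M$ is birational to $\NN$, and isomorphic to it if $r>at$.

Both spaces have a natural map $h$ to $B=\Sym^t(C)$. Call a birational map \emph{fibred} if it covers an automorphism of $B$. Bridgeland's map is fibred. If $K_X$ is not numerically trivial, for instance if $X$ has Kodaira dimension 1, then every isomorphism is fibred (see \ref{sec:h}). For $t\leq1$ we always have $\M\cong\NN$ (see \ref{sec:rigid}).

\begin{thm}\label{A}
Let $t\geq2$ and put $e=\min(a,r-a)$. There is a fibred isomorphism $\M\cong\NN$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] Either $r>\mu at$ or $r\geq\mu(r-a)t$.
\item[(ii)] If $D$ is an effective divisor supported on a fibre $X_p$, with $D^2=-2$ and $\Lambda\cdot D$ divisible by $r$, then $D-(t-1)eX_p$ is effective.
\end{enumerate}
In that case every fibred birational map $\M\dashrightarrow\NN$ is an isomorphism.
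\end{thm}

When all fibres are integral the criterion is just that $r>at$ or $r\geq(r-a)t$. In \cite{BH} the first bound was found to be optimal, for $r\geq3$, for the chain of transforms used there. The second comes from combining the transforms with duality.

For other fibres the theorem also corrects the last assertion of \cite[Theorem 1.1]{B}, whose proof uses the stability of rank one sheaves on a fibre. For example, suppose that $K_X\not\equiv0$ and that $X$ has a section $\sigma$ and a reducible fibre. Take $\Lambda=-\sigma+jf$, so that $a=1$. All values of $r$ and $t$ occur, and a fibre component missing $\sigma$ violates (ii). Thus $\M\not\cong\NN$ for $t\geq2$, however large $r$ is.

\subsection{}
Now fix $Y$ and $t\geq2$. Let $\A\subset N^1(Y/C)_{\mathbb R}$ be the cone of classes $H$ which are positive on all components of all fibres, and let $\A_2$ be the part where $H\cdot f>2$. A \emph{wall} is a hyperplane $H\cdot\xi=m$, where $\xi$ is an effective divisor supported on one fibre, $m$ is an integer, and
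$$\xi^2=0,\quad1\leq m\leq t,\qquad\text{or}\qquad\xi^2=-2,\quad1\leq m\leq t-1.$$
The walls cut $\A_2$ into chambers. To each chamber $\cc$ we attach a smooth projective variety $\NN_\cc$ over $B$.

\begin{thm}\label{Bthm}
\textup{(a)} Up to isomorphism over $B$, the varieties $\NN_\cc$ are exactly the moduli spaces $\M_X(v)$ with $t(v)=t$ and $J_X(a,b)\cong Y$ over $C$.

\textup{(b)} There is a fibred isomorphism $\NN_\cc\cong\NN_{\cc'}$ if and only if some automorphism of $Y$ preserving the fibration takes $\cc$ to $\cc'$.
\end{thm}

The chamber of a given moduli space is found in Proposition \ref{locate}. The points of $\NN_\cc$ are rank one sheaves with torsion, subject to a stability condition which is essentially that of \cite{Y2}. For K3 surfaces the walls are among those of Bayer and Macr\`\i\ \cite{BM}, and the arrangement is an affine analogue of the one found by Bellamy and Craw \cite{BC} for Kleinian singularities.

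\subsection{}
On a K3 surface all the spaces of a given dimension are deformation equivalent \cite{H}. On other surfaces they can differ topologically, although their Hodge numbers agree \cite{Y2}.

\begin{thm}\label{Cthm}
Suppose that $X\to\Pj^1$ has a section and irreducible fibres, and that $\chi(\OO_X)\neq0,2$. Fix $t\geq2$. Two spaces $\M_X(v)$ of dimension $2t$ are isomorphic if and only if their rational cohomology rings are isomorphic as graded rings. They fall into exactly $\frac12(\varphi(1)+\dots+\varphi(t))$ homotopy types, where $\varphi$ is Euler's function.
\end{thm}

Friedman conjectured that the rank 2 spaces are always Hilbert schemes \cite[Part III, Conjecture 4.13]{F}, and a counterexample with $t=4$ is indicated in \cite{BH}. On the surfaces of Theorem \ref{Cthm} the conjecture fails for every $t\geq3$, even up to homotopy. We do not determine the homotopy types on other surfaces, and when $K_X\equiv0$ we do not treat isomorphisms which are not fibred.

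\begin{nota}
Sheaves are coherent. The \emph{class} of a sheaf or complex on a surface is its class in the Grothendieck group modulo algebraic equivalence, or equivalently its Chern class. The derived dual of $E$ is $E^\vee$, and $\equiv$ denotes numerical equivalence. A fibre is written $X_p=\mu_pf_p$, where $\mu_p$ is its multiplicity; multiple fibres count as singular. We define $\kappa\in\Q$ by $K_X\equiv\kappa f$. Projective bundles parameterise lines.
\end{nota}

\section{Fibre Sheaves and Relative Transforms}

This section recalls what we need from \cite{B} and constructs the map $h$. Theorem 1.1 of \cite{B} will not be used.

\subsection{}
A \emph{fibre sheaf} is a sheaf supported on finitely many fibres. The class of a complex $F$ supported on $X_p$ is written $(\xi,\chi(F))$, where $\xi=c_1(F)$ is a divisor supported on $X_p$. We call such pairs \emph{fibre classes}. By Riemann-Roch,
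$$\chi(E,F)=\chi(F,E)=r(E)\chi(F)-c_1(E)\cdot\xi.$$
The number $\xi^2$ is even and non-positive, and vanishes only for multiples of $f_p$. A fibre class is an \emph{isotropic root} if $\xi^2=0$ and a \emph{real root} if $\xi^2=-2$. For a root, $\xi$ or $-\xi$ is effective: if the positive and negative parts of $\xi$ were both non-zero we would have $\xi^2\leq-4$.

\subsection{}\label{sec:FM}
The following facts are proved in \cite[\S\S2--6]{B}. Let $a>0$ and $b$ be integers, and let $A$ be a polarization with $b$ coprime to $a(A\cdot f)$. Then $Y=J_X(a,b)$ is a relatively minimal elliptic surface over $C$, carrying a family $\PP$ of $A$-stable sheaves $\PP_y$ of class $(af,b)$. There is a second sheaf $\QQ$ such that $\PP$ and $\QQ$ are supported on $X\times_CY$, are flat over both factors, and define equivalences
$$\Phi\colon D(Y)\to D(X),\qquad\Psi\colon D(X)\to D(Y),\qquad\Psi\circ\Phi\cong[-1].$$
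By a \emph{relative transform} we mean such a pair, where we allow twists by line bundles on $X$ and $Y$ and an exchange of the two surfaces.

The functor $\Phi$ takes a sheaf $G$ to a complex with cohomology sheaves $\Phi^0G$ and $\Phi^1G$, and $G$ is called WIT$_i$ if $\Phi^{1-i}G=0$. Subsheaves of WIT$_1$ sheaves are WIT$_1$, and quotients of WIT$_0$ sheaves are WIT$_0$. Flat families of WIT$_i$ sheaves go to flat families. For a sheaf $E$ on $X$, the sheaf $\Psi^iE$ is WIT$_{1-i}$ and there is an exact sequence
\begin{equation}\label{seq}
0\to\Phi^1\Psi^0E\to E\to\Phi^0\Psi^1E\to0.
\end{equation}
The transforms restrict to equivalences on smooth fibres, where they take simple sheaves to shifts of simple sheaves. All this is symmetric in $\Phi$ and $\Psi$.

The sheaves $\QQ_x=\Psi(\C_x)$ satisfy $\QQ_x\otimes\omega_Y\cong\QQ_x$, so
\begin{equation}\label{fibres}
\begin{aligned}
\Hom(\Phi G,\C_x[-1])&=\Hom(G,\QQ_x),\\
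\Hom(\Phi G,\C_x[1])&=\Hom(\QQ_x,G)^*.
\end{aligned}
\end{equation}
Note also that $\Phi$ identifies the lattices of isotropic roots on $Y_p$ and $X_p$, and their sublattices spanned by $(f,0)$ and $(0,1)$. The index of this sublattice is $\mu_p$, so $X$ and $Y$ have the same multiplicities.

\subsection{}
Call $E\in D(X)$ \emph{admissible} if its restriction to the general fibre is a stable bundle. The trace then gives a splitting
$$\R\pi_*\R\lHom(E,E)=\R\pi_*\OO_X\oplus\KK(E).$$
The first summand has locally free cohomology sheaves and the second has torsion ones. Define $t_p(E)$ by
$$2t_p(E)=\sum_i(-1)^{i+1}\operatorname{length}\mathcal H^i(\KK(E))_p.$$
These numbers are unchanged by duality and by relative transforms, which are linear over $C$. Their sum is $\frac12(\chi(\OO_X)-\chi(E,E))=t(E)$.

\begin{lemma}\label{local}
Let $E$ be an admissible sheaf.

\textup{(a)} Let $F$ be a sheaf supported on $X_p$, and let $E'$ be the kernel of a surjection $E\to F$ or the cokernel of an injection $F\to E$. Then
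$$t_p(E')=t_p(E)+\chi(E,F)+\tfrac12c_1(F)^2.$$

\textup{(b)} Suppose no non-zero quotient of $E$ supported on $X_p$ embeds in $E$ or in $E\otimes\omega_X$. Then $\KK(E)$ is concentrated in degree $1$ near $p$, so $t_p(E)\geq0$.
\end{lemma}

\begin{proof}
Riemann-Roch gives (a) with $t$ in place of $t_p$, and the contributions of the other fibres do not change. For (b), the sheaf $\mathcal H^0(\KK(E))$ is a torsion subsheaf of $\pi_*\lHom(E,E)$. By relative duality $\mathcal H^i(\KK(E))=0$ for $i>2$, and $\mathcal H^2(\KK(E))$ is dual to a torsion subsheaf of $\pi_*\lHom(E,E\otimes\omega_X)$. The hypothesis excludes such torsion at $p$.
\end{proof}

By (a), $t_p(L\otimes\I_Z)$ is the length of $Z$ over $p$, and $t_p$ is an integer for all admissible sheaves of rank one. Every $E\in\M$ is the transform of such a sheaf \cite[Lemma 6.4]{B}, so $t_p(E)$ is an integer too.

By (b), an admissible torsion-free sheaf has $t\geq0$. Adding the class of a point to a class of rank $r$ lowers $t$ by $r$. In particular, if $r>t$ then all sheaves in $\M$ are locally free.

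\subsection{}\label{sec:h}
As $E$ varies in $\M$, the sheaves $\KK(E)[1]$ form a flat family of length $2t$ on $C$. Taking supports and halving gives a morphism
$$h\colon\M\to B,\qquad h(E)=\sum t_p(E)\,p.$$
Let $\Theta_p\subset B$ be the ample divisor $p+\Sym^{t-1}(C)$, and let $\phi$ be the numerical class of $h^*\Theta_p$.

For a universal sheaf $\mathcal E$ write $\operatorname{ch}(\mathcal E^\vee\otimes\mathcal E)=r^2-\Delta+\cdots$; there are no terms of odd degree. Grothendieck-Riemann-Roch gives $2K_\M\equiv\mathrm{pr}_{\M*}(\Delta\cdot K_X)$ and $2\phi\equiv\mathrm{pr}_{\M*}(\Delta\cdot f)$. Hence
$$K_\M\equiv\kappa\phi,$$
and the same holds for $\NN$.

Since the canonical classes are numerically trivial over $B$, a fibred birational map between two such spaces is an isomorphism in codimension 1 \cite[Theorem 3.52]{KM}. We shall see that the general fibre of $h$ is an abelian variety, so all fibres are connected. If $\kappa\neq0$, the curves contracted by $h$ are those of canonical degree zero, and so every isomorphism is fibred.

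\section{Stable Sheaves of Rank One}

Fix an elliptic surface $Y$ and an integer $t\geq0$, and let $v_0$ be the Chern class $(1,0,t)$. We construct the varieties $\NN_\cc$ and prove Theorem \ref{Bthm}(a).

\subsection{}
For $H\in\A$ and a fibre sheaf $F$ put
$$w_H(F)=\chi(F)+H\cdot c_1(F).$$
Stability of fibre sheaves refers to the slope $\chi(F)/(H\cdot c_1(F))$, with $\C_y$ stable of slope $+\infty$. The semistable fibre sheaves with $w_H=0$ form an abelian category $\Ss_H$ of finite length.

An admissible sheaf $G$ of rank one is \emph{$H$-semistable} if $w_H\leq0$ on its fibre subsheaves and $w_H\geq0$ on its fibre quotients. It is \emph{$H$-stable} if these inequalities are strict for non-zero subsheaves and quotients. The conditions can be checked one fibre at a time.

A fibre quotient $F$ of $L\otimes\I_Z$ has kernel of the form $L\otimes\I_{Z'}(-\xi)$, and
\begin{equation}\label{quot}
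\chi(F)=L\cdot\xi-\tfrac12\xi^2-|Z|+|Z'|.
\end{equation}
If $G$ has class $v_0$ and torsion subsheaf $T$, then $G/T=L\otimes\I_Z$ with $L\equiv-c_1(T)$, and \eqref{quot} is at least $\frac12c_1(T)^2-|Z|$. Quotients of $T$ also have $\chi$ bounded below. Hence $\chi$ is bounded below on the fibre quotients of $G$. It follows that, for $H$ in a compact subset of $\A$, only finitely many classes of subsheaves and quotients can violate the stability of $G$.

Define the \emph{level} of a root $s=(\xi,-m)$, with $\xi$ effective and $m\geq1$, to be $m-\frac12\xi^2$. The walls are the hyperplanes $w_H(s)=0$ for roots of level at most $t$. They are locally finite in $\A$.

\begin{lemma}\label{wall}
If $G$ has class $v_0$ and is $H$-semistable but not $H$-stable, then $w_H(s)=0$ for a root $s$ on some fibre $Y_p$ of level at most $t_p(G)$. Moreover $t_p(G)\leq t$.
\end{lemma}

\begin{proof}
Suppose stability fails on $Y_p$. If $G$ has a non-zero subsheaf in $\Ss_H$ supported on $Y_p$, let $F$ be a maximal one and put $G'=G/F$. Otherwise let $F$ be a non-zero quotient of this kind and $G'$ the kernel. In both cases $G'$ is semistable, with $w_H<0$ on its non-zero subsheaves supported on $Y_p$. If $F$ has class $(\xi,-m)$, Lemma \ref{local} gives $m-\frac12\xi^2\leq t_p(G)$.

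Let $F_1$ be a stable factor of $F$, of class $(\xi_1,-m_1)$. By stability and Serre duality $-\xi_1^2=\chi(F_1,F_1)\leq2$, so this class is a root. Either $F_1=F$ or $m_1\leq m-1$, so its level is at most $t_p(G)$.

In particular $t_p(G)\geq0$ on the fibres where stability fails. It is non-negative on the others by Lemma \ref{local}(b). Hence every $t_p(G)$ is at most $t$.
\end{proof}

Thus stability is constant on each chamber. For small $\eps>0$, a sheaf is $(1-\eps)H$-stable if and only if it is $H$-semistable with no non-zero quotient in $\Ss_H$. It is $(1+\eps)H$-stable if and only if it is $H$-semistable with no non-zero subsheaf in $\Ss_H$.

By \eqref{quot}, a sheaf of class $v_0$ is stable for large multiples of $H$ exactly when it is torsion-free. So there is a chamber $\cc_\infty$ whose stable sheaves are the points of $\NN$. For $t\geq2$ it is given by
\begin{equation}\label{hilb}
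H\cdot f>\mu t,\qquad H\cdot\xi>t-1\ \text{ for all real roots $(\xi,0)$ with $\xi$ effective.}
\end{equation}

Let $B_1\subset B$ be the set of reduced divisors avoiding the singular fibres. Let $B_2$ be the set of divisors with multiplicity $0$ at the multiple fibres, at most $1$ at the other singular fibres, and at most $2$ elsewhere. Applying Lemma \ref{wall} along the ray through $H$ gives the following.

\begin{lemma}\label{agree}
Let $i=1$ or $2$, and suppose $H\cdot f>i$. A sheaf $G$ of class $v_0$ with $\sum t_p(G)p\in B_i$ is $H$-stable if and only if it is torsion-free. \qed
\end{lemma}

\subsection{}
Call a relative transform $\Phi\colon D(Y)\to D(X)$ \emph{adapted} to $H$ if every $\QQ_x$ is a stable object of $\Ss_H$.

\begin{lemma}\label{wit}
Let $\Phi$ be adapted to $H$. A stable fibre sheaf $F$ is WIT$_0$ if $w_H(F)>0$, and WIT$_1$ otherwise. The function $w_H\circ\Phi^{-1}$ is non-negative on fibre sheaves on $X$, and zero on points.
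\end{lemma}

\begin{proof}
If $w_H(F)>0$ then $\Hom(F,\QQ_x)=0$ for all $x$, so $\Phi^1F=0$ by \eqref{fibres}. If $w_H(F)\leq0$, either $F$ is some $\QQ_x$, which is WIT$_1$, or $\Hom(\QQ_x,F)=0$ for all $x$. In the second case $\Phi F$ is locally a complex of bundles in degrees $0$ and $1$, so the torsion sheaf $\Phi^0F$ vanishes.

For a fibre sheaf $T$ on $X$, it follows that $w_H(\Psi^1T)\geq0\geq w_H(\Psi^0T)$. This gives the last statement.
\end{proof}

\begin{prop}\label{transform}
Let $\Phi$ be adapted to $H$, and put $v=\Phi(v_0)$. Then $\Phi$ identifies the $(1-\eps)H$-stable sheaves of class $v_0$ with the points of $\M_X(v)$. If $G$ is a $(1+\eps)H$-stable sheaf of class $v_0$, then $\Phi(G)^\vee$ is a point of $\M_X(v^\vee)$.
\end{prop}

\begin{proof}
Let $G$ be $H$-semistable. Non-zero maps $\QQ_x\to G$ are injective and non-zero maps $G\to\QQ_x$ are surjective, and the same holds for direct sums over distinct points $x$. So each kind of map exists for only finitely many $x$; for surjections this uses the lower bound on $\chi$.

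If $G$ is $(1-\eps)H$-stable there are no surjections. By \eqref{fibres}, $\Phi G$ is then locally a complex of bundles $V^{-1}\to V^0$ which is injective on fibres outside a finite set. Hence it is a torsion-free sheaf. If $G$ is $(1+\eps)H$-stable there are no injections, and the same applies to $\Phi(G)^\vee$. These sheaves are simple, hence stable, on the general fibre.

Conversely let $E\in\M_X(v)$. On the general fibre $\Psi E$ is a line bundle in degree 1. So $\Psi^0E$ is a fibre sheaf, and it vanishes by \eqref{seq}. The sheaf $G=\Psi^1E$ is WIT$_0$, so by Lemma \ref{wit} it has no stable fibre quotient with $w_H\leq0$. A stable fibre subsheaf $F$ with $w_H(F)>0$ would give a non-zero map from the torsion sheaf $\Phi F$ to $E$. Hence $G$ is $(1-\eps)H$-stable.
\end{proof}

\subsection{}
The next two lemmas supply adapted transforms, starting from $Y$ and from $X$ respectively. Let $\lambda_Y$ be the least positive fibre degree of a divisor on $Y$. Note that if $n\neq0$ is coprime to $\lambda_Y$, any ample ray is a limit of rays of polarizations with fibre degree coprime to $n$. Indeed, add a divisor of fibre degree $\lambda_Y$ to large ample classes divisible by $n$.

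\begin{lemma}\label{dense}
Let $r>a>0$, with $r$ coprime to $a\lambda_Y$. A dense set of classes $H\in\A$ with $H\cdot f=r/a$ have an adapted transform. For these, $v=\Phi(v_0)$ has rank $r$, and $Y\cong J_X(a,b)$ where $br-a\,c_1(v)\cdot f=1$.
\end{lemma}

\begin{proof}
Take $H$ proportional to a polarization of fibre degree coprime to $r$. Put $X=J_Y(a,-r)$ and let $\QQ$ be its tautological family. The rank of $v$ is $-\chi(v_0,\QQ_x)=r$. The sheaves $\PP_y$ have class $(af,b)$ with $\chi(v,\PP_y)=1$, and are stable on smooth fibres. So $Y$ is birational over $C$ to $J_X(a,b)$, and hence isomorphic to it.
\end{proof}

Every chamber in the region $H\cdot f>1$ contains such an $H$ with $r>t$. By Proposition \ref{transform}, the stable sheaves of class $v_0$ for that chamber have a smooth, projective, fine moduli space. We write it as $\NN_\cc$ or $\NN_H$.

\begin{lemma}\label{exist}
Let $X,v,a,b$ be as in the introduction, and let $A$ be a polarization of $X$. There is a relative transform $\Phi$ from $Y=J_X(a,b)$ to $X$ with $\Phi(v_0)=v$, which is adapted to a class $H\in\A$ satisfying
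\begin{equation}\label{defH}
w_H(s)=\frac{A\cdot c_1(\Phi s)}{a(A\cdot f)}
\end{equation}
for all fibre classes $s$. In particular $H\cdot f=r/a$.
\end{lemma}

\begin{proof}
Put $\beta=\Lambda/r+A/(ra\,A\cdot f)$, so that $\beta\cdot af=b$. Choose a line bundle $L$ with $\beta+L$ ample, and put $b'=b+aL\cdot f$. Construct $J_X(a,b')\cong Y$ using a polarization whose ray is very close to that of $\beta+L$, and twist the tautological family by $L^{-1}$ to get $\PP$.

A non-zero proper subsheaf $F\subset\PP_y$ satisfies $\chi(F)<\beta'\cdot c_1(F)$, where $\beta'$ is close to $\beta$ and has the same fibre degree. There are finitely many possible classes $c_1(F)$, so this forces the integer $\chi(v,F)=r\chi(F)-\Lambda\cdot c_1(F)$ to be at most $0$. Since $\chi(v,\PP_y)=1$, the function $\chi(v,-)$ is positive on all non-zero quotients of direct sums of the $\PP_y$.

The class $\Phi^{-1}(v)$ has rank $\chi(v,\PP_y)=1$. After twisting by a line bundle on $Y$ it equals $v_0$. The right side of \eqref{defH} is $1$ on points, so the formula defines a class $H$. Since $\Phi(f,0)=(rf,d)$, we get $H\cdot f=r/a$.

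Let $D$ be a $(-2)$-curve in a fibre of $Y$. We claim that $\OO_D(-1)$ is WIT$_0$. If not, it has a non-zero WIT$_1$ quotient. Such a quotient is pure, so $\OO_D(-1)$ is itself WIT$_1$, and its transform $T$ has $\chi(v,T)=-\chi(\OO_D(-1))=0$. But $\OO_D(n)$ is WIT$_0$ for $n\gg0$, so the sequence
$$0\to\OO_D(-1)\to\OO_D(n)\to\textstyle\bigoplus\C_{y_i}\to0$$
makes $T$ a quotient of $\bigoplus\PP_{y_i}$. This contradiction proves the claim. Hence $c_1(\Phi\OO_D(-1))$ is effective of square $-2$, so $H\cdot D>0$ and $H\in\A$.

Finally $w_H(\QQ_x)=0$, and a subsheaf $F\subset\QQ_x$ is WIT$_1$, so $w_H(F)\leq0$. If equality holds then $\Phi^1F$ has finite length. So $F$ is an iterated extension of sheaves $\QQ_{x'}$, and must be $0$ or $\QQ_x$.
\end{proof}

\subsection{}
The following argument is adapted from \cite[\S1]{Y1}.

\begin{lemma}\label{irred}
The spaces $\NN_H$ with $H\cdot f>1$, and the spaces $\M_X(v)$ with $t(v)\geq0$, are non-empty and irreducible.
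\end{lemma}

\begin{proof}
By Lemma \ref{exist} and Proposition \ref{transform} it is enough to treat $\NN_H$. Write it as $\M_X(v)$ with $r>t$, so that its points are bundles. By Lemma \ref{agree}, $U=h^{-1}(B_1)$ is a non-empty open subset of $\NN$. Assuming $t\geq1$, we show that every component $W$ meets $U$.

For any $p$, Serre duality gives $H^2(\lEnd_0(E)(-X_p))=0$. So restriction is a smooth map from $\M_X(v)$ to the stack of projective bundles on $X_p$. Its image is irreducible, because bundles on a projective curve with given rank and multidegree form an irreducible stack. Moreover $2h^*\Theta_p$ is pulled back from this stack, being defined by the determinant of $\R\Gamma(X_p,\lEnd_0E)$. Since $h(U)\not\subset\Theta_p$, we get $h(W)\not\subset\Theta_p$.

If $X_p$ is smooth, the divisor on the stack is supported on the unstable bundles. A Harder-Narasimhan stratum has codimension $\sum_{i<j}(d_ir_j-d_jr_i)$, and this is $1$ for exactly one stratum. So all components of $h^*\Theta_p$ have the same multiplicity, which is $1$ as we see on $U$. The general divisor in $h(W)$ therefore has no fixed point and no moving multiple point. Hence it lies in $B_1$.
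\end{proof}

Replacing $v$ by $v^\vee$ replaces $(a,b)$ by $(r-a,b-d)$. The surfaces $J_X(r-a,b-d)$ and $J_X(a,b)$ are isomorphic, as one sees over the smooth fibres by taking determinants and twisting by a line bundle of class $\Lambda$. Also, the second map in Proposition \ref{transform} is now an injective morphism of smooth projective varieties of the same dimension, hence an isomorphism. We have proved the following, which together with Lemma \ref{dense} gives Theorem \ref{Bthm}(a).

\begin{prop}\label{locate}
If $2a<r$ then $\M_X(v)\cong\NN_{(1-\eps)H}$, where $H$ is given by Lemma \ref{exist} and $H\cdot f=r/a$. If $2a\geq r$ then $\M_X(v)\cong\NN_{(1+\eps)H}$, where $H$ is given by Lemma \ref{exist} applied to $v^\vee$ and $H\cdot f=r/(r-a)$. In both cases the parameter lies in $\A_2$ and the isomorphism commutes with $h$. \qed
\end{prop}

\section{Divisors and Rational Curves}

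From now on $t\geq2$ unless stated otherwise, and $H$ lies in a chamber $\cc\subset\A_2$. We show that $\cc$ can be recovered from the rational curves on $\NN_\cc$.

\subsection{}
By Lemmas \ref{agree} and \ref{irred} there is a natural birational map $\NN\dashrightarrow\NN_H$. It is an isomorphism in codimension 1, and we use it to identify divisor classes. For a class $u$ on $Y$ with $\chi(u,v_0)=0$ put
$$\theta_H(u)=c_1\big(\R\mathrm{pr}_{\NN_H*}(u^\vee\otimes\GG)\big).$$
This does not depend on the choice of the universal sheaf $\GG$. On $\NN$ itself we write $\theta_\infty(u)$.

\begin{lemma}\label{theta}
The class $\theta_H(u)-\theta_\infty(u)$ is numerically a multiple of $\phi$.
\end{lemma}

\begin{proof}
The universal sheaves agree over $B_2$. The map $h\colon\NN\to B$ is equidimensional. So the only divisors left to consider are the components of the loci $\Gamma\equiv\phi/\mu_p$ where the subscheme meets a multiple fibre $\mu_pf_p$. We must show that the two classes differ by the same multiplicity along all components of $\Gamma$. To do this we write down the $H$-stable family near their general points.

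Define $n$ by $n<1/(H\cdot f_p)<n+1$, so that $n<\mu_p$. The curve $f_p$ is reduced and its normal bundle has order $\mu_p$ \cite[III.8.3, V.7]{BPV}. So the sheaves $L_j=\OO_{f_p}(-jf_p)$ for $0\leq j\leq n$ are stable of slope $0$ and pairwise non-isomorphic.

Let $\I$ be the universal ideal sheaf, let $\mathfrak a$ be the ideal of $\Gamma\times f_p$, and put $\GG_j=\I\cap\mathfrak a^j$. We suppress the twist by $\Pic^\circ(Y)$. If $\tau$ and $z$ are equations of $\Gamma$ and $f_p$, then $\mathfrak a^n$ has generators $e_j=\tau^{n-j}z^j$ and relations $ze_j=\tau e_{j+1}$. It is flat over $\NN$, and its fibre at a point of $\Gamma$ is
$$\tilde G=L_0\oplus\dots\oplus L_{n-1}\oplus\OO_Y(-nf_p).$$
Near $Y_p$, the universal subscheme is a section on which $z$ is a unit times $\tau$. Hence $\GG_n$ is flat, and near $Y_p$ its fibre $G$ is the kernel of a map $\tilde G\to\C_y$ which is non-zero on every summand.

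We check that $G$ is stable on $Y_p$. A subsheaf of $\bigoplus_{j<n}L_j$ with $\chi\geq0$ is a sum of some of the $L_j$. So a non-zero fibre subsheaf of $G$ has $\chi\leq-1$, and $w_H\leq nH\cdot f_p-1<0$.

Now let $G/K$ be a quotient supported on $Y_p$; we may assume $\chi(G/K)<0$. By \eqref{quot}, every fibre quotient of $\tilde G$ has $\chi\geq0$. Hence $\chi(G/K)=-1$ and $\tilde G/K$ is semistable of slope $0$. Each summand of $\tilde G$ has non-zero image in $\tilde G/K$, necessarily of slope $0$. So $L_0,\dots,L_n$ all occur among its stable factors, and $w_H(G/K)\geq(n+1)H\cdot f_p-1>0$.

Thus $\theta_H(u)$ is computed by $\GG_n$ and $\theta_\infty(u)$ by $\GG_0$. Each $\GG_j/\GG_{j+1}$ is a family over $\Gamma$ of class $((j+1)f_p,-1)$. So the multiplicity in question is $-\sum_{j=1}^n\chi(u,(jf_p,-1))$ on every component.
\end{proof}

\subsection{}
By a \emph{line} in $\NN_H$ we mean a map $R\colon\Pj^1\to\NN_H$ along which $h$ is constant. We say that $R$ has \emph{class} $s$, a fibre class, if
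$$\theta_H(u)\cdot R=-\chi(u,s)\quad\text{for all }u.$$
Let $F$ be a sheaf on one fibre, and suppose all sheaves $G$ below are stable. A pencil of extensions $0\to G_1\to G\to F\to0$ gives a line of class $[F]$, since the universal quotient is $F\boxtimes\OO(-1)$. In the same way, a pencil of extensions $0\to F\to G\to G_1\to0$ has class $-[F]$, and the kernels $G$ of a pencil of surjections $G_1\to F$ form a line of class $[F]$.

\begin{lemma}\label{positive}
If $\NN_\cc$ contains a line whose class $s$ is a root, then $w_H(s)\geq0$ for all $H\in\cc$.
\end{lemma}

\begin{proof}
By Lemma \ref{dense} we may assume that $H$ has an adapted transform, so that $\NN_\cc=\M_X(v)$. The classes $\theta_H(u)$ are then the determinant classes of $\M_X(v)$. Let $A$ be a polarization defining this space. By \cite[Theorem 8.1.11]{HL}, the determinant bundles $\mathcal L_0\otimes\mathcal L_1^{n}$ are ample on the fibres of $\det\colon\M_X(v)\to\Pic(X)$ for $n\gg0$. So $\mathcal L_1$ has non-negative degree on rational curves.

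The degree of $\mathcal L_1$ on our line is $rA\cdot c_1(\Phi s)$. As $\Phi s$ is a root, $c_1(\Phi s)$ is therefore effective or zero. Now apply Lemma \ref{wit}.
\end{proof}

\begin{prop}\label{lines}
Suppose a wall contains a facet of $\cc$ lying in $\A_2$. Then $\NN_\cc$ contains a line of class $\pm s$, where $s$ is a root defining that wall.
\end{prop}

\begin{proof}
Suppose first that the wall is defined by an isotropic root. Let $H_0$ be a rational point of the facet lying on no other wall. There is an $H_0$-semistable sheaf with the class of this root. Indeed, if $\mu_p=1$ we may use a smooth fibre. Otherwise $f_p$ is a smooth or nodal curve of genus one, and we take a limit of semistable bundles in a smoothing of this polarized curve.

Let $F$ be a stable factor of this sheaf. Its class $s=(\xi,-m)$ is a root of level at most $t$ whose wall contains $H_0$. So it defines the same wall, and is isotropic.

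Assume $(1+\eps)H_0\in\cc$. If $m\geq2$, put $G_1=\I_Z(-\xi)$ with $Z$ general of length $t-m$. This sheaf is $H_0$-stable by Lemma \ref{agree}, and $\dim\Ext^1(F,G_1)\geq m$. If $m=1$, take $Z$ general of length $t-2$ and let $G_1$ be a non-split extension
$$0\to\I_Z(-2\xi)\to G_1\to F\otimes\omega_Y\to0.$$
Then $\chi(F,G_1)=-1$, and $\Ext^2(F,G_1)\neq0$ by Serre duality. So in both cases $\dim\Ext^1(F,G_1)\geq2$.

Consider a non-split extension whose quotient is a stable object of $\Ss_{H_0}$, and whose subsheaf is $H_0$-semistable with no non-zero subsheaf in $\Ss_{H_0}$. The middle term again has these two properties, since a stable subsheaf in $\Ss_{H_0}$ would split the extension. Hence a pencil in $\Ext^1(F,G_1)$ gives a line in $\NN_\cc$ of class $s$. If instead $(1-\eps)H_0\in\cc$, we reverse all the extensions and use $F\otimes\omega_Y^{-1}$. This gives a line of class $-s$.

\smallskip
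Now let the wall be defined by a real root $s=(\xi,-m)$ on $Y_p$. Choose a slice $H\cdot f=r/a$ meeting the interior of the facet, with $r>t$ coprime to $a\lambda_Y$. The real roots, of all levels, cut out a locally finite set of hyperplanes in this slice. Take $H_0$ in the facet and the slice, lying on only one of them. By Lemma \ref{dense}, take $H\in\cc$ in the slice, very close to $H_0$, with an adapted transform $\Phi$.

For each component $D$ of $X_p$, the real root $s_D=\Phi^{-1}(D,0)$ has $w_H(s_D)\geq0$ by Lemma \ref{wit}, and so $w_{H_0}(s_D)\geq0$. Now $w_{H_0}$ vanishes on $s$ and on $\QQ_x$, and one of $\pm c_1(\Phi s)$ is effective. Hence $w_{H_0}(s_D)=0$ for each component $D$ of $c_1(\Phi s)$.

By the choice of $H_0$, these roots $s_D$ agree up to sign modulo isotropic classes. If there were two such components, their sum would therefore be proportional to $f$. Then $w_{H_0}\circ\Phi^{-1}$ would vanish on $\PP_y$, where its value is $1$. So there is only one, and $\Phi s=\pm[T]$ for a sheaf $T=\OO_D(j)$.

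Put $v=\Phi(v_0)$. Since $t(v-\Phi s)=t-m-1\geq0$, there is a sheaf $E_1\in\M_X(v-\Phi s)$, and $\chi(E_1,\Phi s)=-m-2$.

If $\Phi s=[T]$, then $\dim\Ext^1(T,E_1)\geq2$. A non-split extension $E$ is torsion-free. Otherwise its torsion would be some $\OO_D(j')$ with $j'<j$, and the quotient by it would have $t\leq t(E_1)-r<0$.

If $\Phi s=-[T]$, then $\Ext^2(E_1,T)=0$ gives $\dim\Hom(E_1,T)\geq2$. A non-zero map is surjective, since otherwise its kernel would have $t\leq t(v)-r<0$.

In either case a pencil gives a line in $\M_X(v)=\NN_\cc$ of class $\Phi^{-1}[T]=\pm s$.
\end{proof}

\section{Isomorphisms Between the Moduli Spaces}

Here we prove Theorems \ref{A} and \ref{Bthm}. The remaining ingredient is that fibred birational self-maps of $\NN$ are biregular.

\subsection{}\label{sec:rigid}
Put $\bar\NN=\Pic^\circ(Y)\times\Sym^t(Y)$.

\begin{lemma}\label{sym}
Let $t\geq0$, and let $V$ be a normal $\Q$-factorial projective variety over $B$. A fibred birational map $\bar\NN\dashrightarrow V$ which is an isomorphism in codimension $1$ is an isomorphism.
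\end{lemma}

\begin{proof}
Take an ample class on $V$, and let $L$ be the pull-back of its strict transform to $\Pic^\circ(Y)\times Y^t$. It is enough to show that $L$ is ample over $C^t$.

The class $L$ is big and movable. So it is ample on the general fibre, which is an abelian variety. A $(-2)$-curve in one factor moves to sweep out a divisor, so $L$ has non-negative degree on it. The degree is in fact positive, because the ample class on $V$ can be perturbed.

The normalization of a component of any fibre is a product $(\Pj^1)^j\times T$ with $T$ abelian, and ampleness can be checked on each factor. Apart from the $(-2)$-curves, each factor has a multiple which is algebraically equivalent to a subvariety of a general fibre. So $L$ is positive on each $\Pj^1$, and $(L+xA)^{\dim T}\cdot T>0$ for $A$ ample and all $x\geq0$. The Hermitian form of $L|_T$ is therefore positive definite.
\end{proof}

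For $t\leq1$ we have $\bar\NN=\NN$, and the lemma shows that $\M\cong\NN$.

\subsection{}
Let $t\geq2$ again. The prime divisors of $B$ with reducible preimage in $\NN$ are of two kinds.

The first is the diagonal, which pulls back to $E_1+2E_2$. Here $E_1$ is the locus of non-reduced subschemes, and $E_2$ is the closure of the locus where two distinct points share a fibre. To see the multiplicities, take coordinates $(z,z')$ on $Y$ with $z$ pulled back from $C$. Then $(z_1-z_2)^2=\rho^2(z_1'-z_2')^2$, where the slope $\rho$ is an equation of $E_2$ and $(z'_1-z'_2)^2$ is an equation of $E_1$.

The second kind is $\Theta_p$ for a reducible fibre $Y_p=\sum n_DD$. It pulls back to $\sum n_D\Gamma_D$, where $\Gamma_D$ is the locus of subschemes meeting $D$.

The general fibre of $h$ on each of $E_1$, $E_2$ and $\Gamma_D$ is a $\Pj^1$-bundle over an abelian variety. The rulings are lines of classes $(0,1)$, $(f,-2)$ and $(D,0)$ respectively. These span all fibre classes over $\Q$.

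\begin{prop}\label{rigid}
Every fibred birational map $\gamma\colon\NN\dashrightarrow\NN$ is an automorphism. After composition with a fibration-preserving automorphism of $Y$, it preserves each of the divisors $E_1,E_2,\Gamma_D$, and hence the numerical classes of their rulings.
\end{prop}

\begin{proof}
The map $\gamma$ is an isomorphism in codimension 1. No fibre in Kodaira's list has just two components, of multiplicities $1$ and $2$. Hence $\gamma$ preserves $E_1$ and $E_2$ and permutes the $\Gamma_D$. By Lemma \ref{sym} it induces an automorphism of $\bar\NN$. Since $-E_1$ is ample over $\bar\NN$, it is an automorphism of $\NN$.

If there are no reducible fibres we are done. Otherwise, consider the small diagonal $\Pic^\circ(Y)\times Y\subset\bar\NN$. It is preserved by $\gamma$, being the locus with local fundamental group $S_t$, and $\gamma$ permutes its subsets $\Pic^\circ(Y)\times D$. So if $y$ lies on two components of a fibre, $\gamma$ takes $\Pic^\circ(Y)\times\{y\}$ to a set of the same form.

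By the rigidity lemma $\gamma$ descends to an automorphism of $Y$. This automorphism takes a reducible fibre to a fibre, so it preserves the fibration. It permutes the curves $D$ as $\gamma$ permutes the $\Gamma_D$.
\end{proof}

\subsection{}
We now prove Theorem \ref{Bthm}(b). An automorphism of $Y$ taking $\cc$ to $\cc'$ clearly induces a fibred isomorphism. Conversely, let $g\colon\NN_\cc\to\NN_{\cc'}$ be a fibred isomorphism, and let $\gamma$ be the resulting birational self-map of $\NN$. After moving $\cc'$ by an automorphism of $Y$, we may assume that $\gamma$ fixes the classes of the rulings in Proposition \ref{rigid}.

Put $\delta=\frac12E_1$. The group $\NS(\NN)_\Q$ is spanned by $\NS(Y)$, by $\delta$ and by classes pulled back from the Albanese variety. Modulo the last of these, $\theta_\infty(u)=c_1(u)+r(u)\delta$. So for each $u$ there is a rational class $u'$ with $\gamma^*\theta_\infty(u)\equiv\theta_\infty(u')$ modulo Albanese classes. Evaluating on the rulings gives $\chi(u',s)=\chi(u,s)$ for all fibre classes $s$.

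Albanese classes and classes pulled back from $B$ have degree zero on lines. So by Lemma \ref{theta}, $g$ takes a line of class $s$ to a line of class $s$. If $\cc\neq\cc'$, the wall through some facet of $\cc$ separates the two chambers. Proposition \ref{lines} gives a line in $\NN_\cc$ whose class $s$ defines this wall. By Lemma \ref{positive}, $w_H(s)\geq0$ on both $\cc$ and $\cc'$, a contradiction. \qed

\subsection{}
Finally we prove Theorem \ref{A}. Its last statement follows from Proposition \ref{rigid}. The chamber $\cc_\infty$ is fixed by all fibration-preserving automorphisms of $Y$. So a fibred isomorphism $\M\cong\NN$ exists exactly when the parameter $(1\mp\eps)H$ of Proposition \ref{locate} satisfies \eqref{hilb}.

The first inequality in \eqref{hilb} reads $r>\mu at$ if $2a<r$, and $r\geq\mu(r-a)t$ if $2a\geq r$. In each case the other inequality in (i) is impossible. So the first inequality is equivalent to (i).

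The transform matches the real roots $(\xi,0)$ on $Y_p$ with the real roots on $X_p$ orthogonal to $v$, or to $v^\vee$ in the second case. These correspond to the divisors $D$ supported on $X_p$ with $D^2=-2$ and $\Lambda\cdot D$ divisible by $r$. By \eqref{defH}, $H\cdot\xi=(A\cdot D)/(e\,A\cdot f)$. Hence $\xi$ is effective exactly when $D$ is, and $H\cdot\xi-(t-1)$ has the sign of $A\cdot(D-(t-1)eX_p)$.

The divisor $D-(t-1)eX_p$ has square $-2$. So this sign is never zero, and it is positive exactly when the divisor is effective. Thus the second condition in \eqref{hilb} is equivalent to (ii). \qed

\section{The Cohomology Rings}

In this section $X$ is as in Theorem \ref{Cthm}. Since $X$ has a section, all the surfaces $J_X(a,b)$ are isomorphic to it. So the spaces $\M_X(v)$ of dimension $2t$ are the spaces $\NN_\cc$ for $Y=X$. We have $b_1(Y)=0$, $b_2(Y)\geq10$ and $\kappa=\chi(\OO_Y)-2\neq0$.

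The walls in $\A_2$ are the points $H\cdot f=m/n$, where $n/m<1/2$ is in lowest terms and $3\leq m\leq t$. So the chambers correspond to the Farey intervals of order $t$ in $(0,1/2)$, and there are $\frac12\sum_{m\leq t}\varphi(m)$ of them. We must show that their cohomology rings differ.

\subsection{}
The spaces are isomorphic in codimension 1, so $H^2(\NN_\cc,\Q)=H^2(Y,\Q)\oplus\Q\delta$ for all $\cc$, and $\phi=f$. For $\alpha=\beta-x\delta$ put
$$y=\beta\cdot f,\qquad q=\beta^2-2(t-1)x^2,\qquad F_\cc(\alpha)=\frac{2^t\,t!}{(2t)!}\int_{\NN_\cc}\alpha^{2t}.$$
Let $\partial$ denote differentiation in the direction $f$. Then $\partial^{t-j}F_\cc$ is a constant multiple of $\int f^{t-j}\alpha^{t+j}$.

\begin{prop}\label{flop}
Let $\cc_+$ and $\cc_-$ be the chambers just above and below the wall $H_0\cdot f=m/n$. Then $\partial^{t-j}(F_{\cc_-}-F_{\cc_+})$ is zero for $j<m$ and non-zero for $j=m$.
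\end{prop}

\begin{proof}
Let $B^\circ\subset B=\Pj^t$ be the complement of the locus of divisors containing $mp+mp'$ for some points $p,p'$, possibly equal. That locus has codimension $2m-2>m$ if it is non-empty. So $B^\circ$ contains a general linear subspace $\Pi$ of dimension $j\leq m$, and we may work over $B^\circ$ throughout. There the wall-crossing will turn out to be a twisted Mukai flop in the sense of \cite{LLW}.

The stable sheaves $F$ of class $s=(nf,-m)$ are the points of $Y'=J_Y(n,-m)$, since any other would be orthogonal to all of these. Every object of $\Ss_{H_0}$ has class a multiple of $s$. By Lemma \ref{local}, removing a subsheaf or quotient of class $is$ on $Y_p$ lowers $t_p$ by $im$. Hence, over $B^\circ$, the sheaves which are stable for $\cc_+$ but not for $\cc_-$ are the non-split extensions
$$0\to G_0\to G\to F\to0$$
with $F\in Y'$ and $G_0$ an $H_0$-stable sheaf.

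The pairs $(F,G_0)$ which occur form an open subset $S$ of the product of $Y'$ with a moduli space of dimension $2(t-m)$. So $S$ is smooth and irreducible. By stability and Serre duality, the spaces $\Ext^1(F,G_0)$ and $\Ext^1(G_0,F)$ form bundles $V$ and $V'$ of rank $m$ on $S$. They are perfectly paired into the line bundle $L$ with fibres $\Ext^2(F,F)=\Hom(F,F\otimes\omega_Y)^*$. As $\omega_Y$ is pulled back from $\Pj^1$, we have
$$c_1(L)=-\kappa\psi,$$
where $\psi$ is the fibre class of $Y'$.

The bundle $P=\Pj(V)$ is the relative Quot scheme of quotients of class $s$ over $\NN_{\cc_+}$. Such a quotient is unique and $\Hom(G_0,F)=0$. So $P$ embeds in $\NN_{\cc_+}$, with codimension $m-1$, and its normal space injects into $\Ext^1(G_0,F)$ \cite[Proposition 2.2.7]{HL}. The image annihilates the extension class, and by dimension it is the whole annihilator. Thus the normal bundle is the kernel of $V'\otimes\OO_P(-1)\to L$.

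Blow up $P$. The exceptional divisor $E$ is the incidence divisor in $\Omega=\Pj(V)\times_S\Pj(V')$. If $\zeta,\zeta'$ are the two hyperplane classes, then $E$ has class $\zeta+\zeta'-\kappa\psi$ in $\Omega$, and its normal class in the blow-up is $-\zeta-\zeta'$.

On the blow-up, take the kernel of the map from the universal sheaf to its quotient along $E$. At the point of $E$ given by a normal vector $\eta\in\Ext^1(G_0,F)$, the new sheaf is the extension $0\to F\to G'\to G_0\to0$ with class $\eta$. One sees this by restricting to the first order deformation in that direction (compare the appendix of \cite{F}). Such an extension is stable for $\cc_-$. So the blow-up maps birationally to $\NN_{\cc_-}$, contracting the fibres $\Pj^{m-2}$ of $E\to\Pj(V')$.

Let $\alpha_\pm$ be the pull-backs of $\alpha$ from $\NN_{\cc_\pm}$. Write $\alpha|_P=\rho+\ell\zeta$, with $\rho\in H^2(S,\Q)$ and $\ell\in\Q$. Testing on a contracted line gives $\alpha_-=\alpha_++\ell E$. So on $E$ we have
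$$\alpha_+=\rho+\ell\zeta,\qquad\alpha_-=\rho-\ell\zeta',$$
and we extend both classes to $\Omega$ by these formulae. Put $N=t+j$ and $\Sigma=\sum_{i+i'=N-1}\alpha_+^i\alpha_-^{i'}$. The change in $\int f^{t-j}\alpha^N$ across the wall is
$$\ell\int_E[\Pi]\,\Sigma=\int_\Omega[\Pi]\,(\alpha_+^N-\alpha_-^N)-\kappa\ell\int_\Omega[\Pi]\,\psi\,\Sigma.$$
The first integral on the right vanishes, because each of its terms is pulled back from $\Pj(V)$ or from $\Pj(V')$.

Represent $\psi$ by a general fibre $Y'_p$. The corresponding locus lies over the linear space $mp+\Sym^{t-m}(\Pj^1)$, which misses $\Pi$ if $j<m$. This proves the first statement.

If $j=m$, the two linear spaces meet in one general point $mp+\sum p_i$. The integral is then taken over the part of $\Omega$ above $S_0=Y'_p\times\prod Y_{p_i}$. As a polynomial in $\alpha$, the change is divisible by $\ell^{2m-1}$. On the hyperplane $\ell=0$ the quotient equals
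$$(-1)^m\kappa\sum_{i+i'=N-1}\binom i{m-1}\binom{i'}{m-1}\int_{S_0}\rho^{\,t-m+1}.$$

It remains to find one $\alpha$ with $\ell=0$ for which the last integral is non-zero. Choose $u$ of non-zero rank with $\chi(u,v_0)=\chi(u,s)=0$; then $c_1(u)\cdot f\neq0$. For $\alpha=\theta_H(u)$ with $H\in\cc_+$ we have $\ell=0$, and $\rho$ is the sum of the determinant classes of the families $F$ and $G_0$. So $\rho|_{S_0}$ is a sum of classes pulled back from the factors.

On $S_0$ the sheaves $G_0$ are twisted ideal sheaves, so the degree on $Y_{p_i}$ is $c_1(u)\cdot f\neq0$. The degree on $Y'_p$ is that of the Fourier-Mukai transform of $u^\vee|_{Y_p}$. This is a non-zero class of rank $\chi(u,s)=0$, so its degree is non-zero too.
\end{proof}

Between two fractions in $(0,1/2)$ with denominator $m$ there is one with denominator $m-1$. So among the walls separating two different chambers, exactly one has the least value of $m$. Applying $\partial^{t-m}$ shows that
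\begin{equation}\label{differ}
F_\cc\neq F_{\cc'}\quad\text{whenever }\cc\neq\cc'.
\end{equation}

\subsection{}
To pass from \eqref{differ} to abstract rings we need the shape of $F_\cc$.

\begin{lemma}\label{shape}
There are binary forms $R_j$ of degree $2j$, depending on $\cc$, such that
$$F_\cc=q^t+\sum_{j=2}^tq^{t-j}R_j(x,y),\qquad R_2=\tfrac13\,t(t-1)\,\kappa\,x^3(3x-2y).$$
\end{lemma}

\begin{proof}
For $\tau\in f^\perp/f$ consider the transvection
$$T_\tau(\beta)=\beta+y\tau-(\beta\cdot\tau+\tfrac12y\tau^2)f.$$
The $\tau$ for which $T_\tau$ preserves $F_\cc$ form a linear subspace $W$. Translation by a non-zero section is an automorphism of $Y$, and so of $\NN_\cc$, which acts as a non-trivial transvection. If $\chi(\OO_Y)=1$ the sections span $f^\perp/f$, so $W$ is the whole space.

If $\chi=\chi(\OO_Y)\geq3$, consider the connected family of all smooth Weierstrass fibrations over $\Pj^1$ with this invariant. The construction in Lemma \ref{dense} can be made in families, so the spaces $\NN_\cc$ form a smooth projective family and $W$ is invariant under monodromy. The monodromy group has finite index in the orthogonal group of the lattice $f^\perp/f$ \cite[\S4]{JF}, so it acts irreducibly. The member $y_0^2=x_0^3+z^{4\chi}x_0+1$ has the non-zero section $(0,1)$, so $W\neq0$. Again $W$ is the whole space.

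Where $y\neq0$, the orbits of the transvections are the level sets of $(q,x,y)$. Hence $F_\cc\in\Q[q,x,y^{\pm1}]$. No negative powers of $y$ occur, since $q$ and $x$ are algebraically independent on $y=0$.

On $\Q[q,x,y]$ we have $\partial=2y\,\partial/\partial q$. So by Proposition \ref{flop} the coefficients of $q^t$, $q^{t-1}$ and $q^{t-2}$ do not depend on $\cc$, and we compute them on the Hilbert scheme. By \cite[Theorem 4.2]{EGL} there are universal series $A_i$ in $x$ and $z$ such that, for any surface $S$,
$$\sum_tz^t\int_{\Hilb^t(S)}e^{\beta-x\delta}=\exp\big(\beta^2A_1+\chi(\OO_S)A_2+(\beta\cdot K_S)A_3+K_S^2A_4\big).$$
For a K3 surface the coefficient of $z^t$ is $q^t/(2^tt!)$ \cite{Be}. The series for $Y$ is the K3 series multiplied by $\exp(\kappa(A_2+yA_3))$. Computing on the blow-up of the diagonal in $Y\times Y$ gives
\begin{align*}
\int_{\Hilb^2(Y)}\alpha^4&=3(\beta^2)^2-12x^2\beta^2-4\kappa x^3y+6\chi(\OO_Y)x^4\\
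&=3(\beta^2-2x^2)^2+2\kappa x^3(3x-2y).
\end{align*}
So the extra factor is $1+\frac1{12}\kappa x^3(3x-2y)z^2+O(z^3)$, and the lemma follows.
\end{proof}

\subsection{}
We can now finish the proof of Theorem \ref{Cthm}. Suppose $\NN_\cc$ and $\NN_{\cc'}$ have isomorphic graded cohomology rings. After rescaling over $\C$ we get a linear automorphism $g$ of $H^2(\NN,\C)$ with $F_{\cc'}\circ g=F_\cc$. Write $q',x',y'$ for the composites of $q,x,y$ with $g$, and $R_j,R'_j$ for the forms attached to $\cc,\cc'$.

Let $I$ be the ideal generated by the linear forms $x,y,x',y'$. The order of vanishing along $I$ is a valuation. A quadric in $I$ has rank at most $8$, so $q\notin I$. By Lemma \ref{shape}, the product $q^t-q'^t=\prod_{\nu^t=1}(q-\nu q')$ has order at least $4$. At most one factor lies in $I$, and that factor must then be zero, since it is a quadric. Rescaling $g$ by a root of unity, we may assume $q'=q$. Then
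$$\sum_{j\geq2}q^{t-j}\big(R_j(x,y)-R_j'(x',y')\big)=0.$$
The $j$th term is either zero or of order exactly $2j$, so all the terms vanish.

As $\kappa\neq0$, the case $j=2$ gives $x'=cx$ and $3x'-2y'=c^{-3}(3x-2y)$ for a constant $c$. The form $x$ has non-zero norm for the quadratic form dual to $q$, and $g$ preserves $q$. So $c=\pm1$ and $(x',y')=\pm(x,y)$. Hence $R_j=R_j'$ for all $j$, which means that $F_\cc=F_{\cc'}$. By \eqref{differ}, $\cc=\cc'$. \qed

\end{document}
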